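# Carleman estimates with arbitrary smooth weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jeong, Kwon and Lee found the pairs $(p,q)$ for which $\|e^{v\cdot x}u\|_q\le C\|e^{v\cdot x}\Delta u\|_p$ holds uniformly in $v$. We replace $\Delta$ by any smooth second order elliptic operator with real principal part, and $v\cdot x$ by any smooth weight without critical points. In the interior of their range, the local estimate holds if and only if the weight satisfies Hörmander's necessary condition. The endpoints remain valid for limiting weights. They fail for some other weights, even for $\Delta$, so the range is optimal.

## 1. Introduction and results

Let $g$ be a smooth Riemannian metric on an open set $\Omega\subset\mathbb R^d$, $d\ge3$. Let $\mathcal L$ be the sum of $\Delta_g$ and a first order operator with smooth complex coefficients. For a smooth real function $\phi$ with $d\phi\ne0$ we study the Carleman inequality
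$$\|e^{\tau\phi}u\|_{L^q}\le C\|e^{\tau\phi}\mathcal Lu\|_{L^p},\qquad \frac1p-\frac1q=\frac2d,\quad 1<p<q<\infty. \tag{1.1}$$
We say that it *holds locally* if each point has a neighborhood $U$ such that (1.1) is true for all $u\in C_0^\infty(U)$ and all large $\tau$.

For $\Delta$ and linear $\phi$, Kenig, Ruiz and Sogge [KRS] proved (1.1) when $\frac{d+1}{2d}<\frac1p<\frac{d+3}{2d}$. Jeong, Kwon and Lee [JKL, Theorem 1.1] showed that in this case it holds exactly when
$$\frac{d^2-4}{2d(d-1)}\le\frac1p\le\frac{d+2}{2(d-1)}. \tag{1.2}$$
Power weights were treated by Jerison, Kenig and Stein [JK] and by Kwon and Lee [KL], and Kwon [Kw] recently obtained all of (1.2) for them. With variable coefficients, estimates for $q=p'$ are known for convexified weights [So1, KT1, KT2, LT] and for limiting weights [DKS].

The condition behind these results is Hörmander's [H, Chapter 28]:
$$\nabla^2\phi(\nabla\phi,\nabla\phi)+\nabla^2\phi(\xi,\xi)\ge0\quad\text{whenever}\quad \xi\perp\nabla\phi,\ |\xi|=|\nabla\phi|, \tag{1.3}$$
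all terms being taken with respect to $g$. In the works above the left side either vanishes identically, in which case $\phi$ is called *limiting*, or has a quantitative lower bound. It is natural to ask *whether (1.3) alone is enough, and for which exponents*. Our main result answers this.

**Theorem 1.1.** *Suppose that both inequalities in (1.2) are strict. Then (1.1) holds locally if and only if $\phi$ satisfies (1.3) in $\Omega$.*

For $d=3,4$ this covers every pair in (1.1). We have not found the sufficiency of (1.3) in the literature even for $q=p'$. For $d\ge5$ two endpoints remain. Our proof gives them with a loss of $\tau^\epsilon$ for every $\epsilon>0$, and some loss is unavoidable.

**Theorem 1.2.** *Let $d\ge5$ and $\mathcal L=\Delta$. There is a smooth $\phi$ on the unit ball, with $d\phi\neq0$ and satisfying (1.3), such that (1.1) fails at both endpoints of (1.2) in every neighborhood of the origin.*

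The next statement completes the picture. Together with Theorem 1.1 it contains the estimate of [JKL], by scaling.

**Proposition 1.3.** *If (1.1) holds locally, then (1.2) is satisfied. If $\mathcal L=\Delta_g$ and $\phi$ is limiting, then (1.1) holds locally on all of (1.2).*

For $d\le12$, the only restriction theorem used in proving Theorem 1.1 is that of Stein and Tomas. For $d\ge13$ we use the extension estimate for the sphere from the recent preprint [C], stated as Theorem 2.1 below. Theorem 1.2 does not depend on it.

*The method.* Under (1.3) the conjugated operator need not be principally normal, and its inverse has no explicit kernel. As in [JKL], we split the inverse dyadically according to the distance from the characteristic set. A Feynman–Kac formula writes each piece as an average of operators that move wave packets along random canonical transformations. These transformations can create arbitrary caustics, so stationary phase is unavailable. We instead decompose according to the distance from conjugate points and apply the Euclidean restriction estimate on thin boxes.

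Lemma 2.3 adapts Kohn's proof of hypoellipticity [Ko]. The use of wave packets follows [KT2], and Lemma 4.4 is an instance of Yomdin's method [YC]. Theorem 1.2 was suggested by the counterexamples of Fornæss and Sibony [FS] to weighted $L^p$ estimates for $\bar\partial$.

Section 2 reduces (1.1) to a first order operator, and Section 3 gives the random representation. Section 4 contains the main $L^p$–$L^q$ estimate. Theorem 1.1 is proved in Section 5, and the endpoints are treated in Section 6.

*Notations.* We put $n=d-1$, $m=d-2$, $q_c=\frac{2d}{d-2}$, $h=1/\tau$ and $x=(y,t)\in\mathbb R^n\times\mathbb R$. By $\operatorname{Op}$ we denote semiclassical Weyl quantization in $y$, and by $S(1)$ the symbols with bounded derivatives. We use the calculus of [Z] freely.

A small $\epsilon>0$ is fixed. We write $A\lessapprox B$ for $A\le C_\epsilon h^{-C\epsilon}B$, and $\delta$ stands for $h^{1/2-C\epsilon}$. The constant $C$ in these exponents is independent of $\epsilon$ and may be increased finitely many times. A function or operator is *negligible* if its $L^2$ norm is $O(h^N)$, where $N=N(d)$ may be taken as large as we need.

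## 2. Preliminaries: Restriction and a first order operator

**Theorem 2.1.** *If $q_1=\frac{n+1}{n-1}p_1'$ and $\frac{2n}{n-1}<q_1\le q_c$, then $\|\widehat{f\,d\omega}\|_{L^{q_1}(\mathbb R^n)}\lesssim\|f\|_{L^{p_1}(\mathbb S^{n-1})}$.*

The case $q_1=q_c$ is the Stein–Tomas theorem. The full range for $n\ge3$ is [C, Theorem 1.2], which builds on work of OpenAI on local smoothing. Fix such a $q_1$ and set
$$\nu=\frac1{q_1-2},\qquad \theta_*=\frac1{2m+1-2\nu}. \tag{2.1}$$
Then $\theta_*=\frac2{3d-4}$ if $q_1=q_c$, and $\theta_*\uparrow\frac1n$ as $q_1\downarrow\frac{2n}{n-1}$.

Suppose $\widehat u$ is supported in the $\mu$-neighborhood of a cap of radius $\varrho$ on the unit sphere. Polar coordinates, Theorem 2.1 and Hölder's inequality give
$$\|u\|_{q_1}\lesssim\mu^{1/q_1'}\varrho^{m(1/p_1-1/q_1)}\|\widehat u\|_{q_1}.$$
By Plancherel's theorem and Hölder's inequality again,
$$\|u\|_r^r\lesssim\big((\mu\varrho^{-2})^\nu\mu\varrho^m\|\widehat u\|_\infty\big)^{r-2}\|u\|_2^2,\qquad 2\le r\le q_1. \tag{2.2}$$

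We now describe the model operator. Let $g_t$, $t\in\mathbb R$, be metrics on $\mathbb R^n$ which are $C^2$-close to the Euclidean one, have bounded derivatives, and satisfy $\partial_tg_t\ge0$. Let $\gamma$ be smooth and nondecreasing, equal to the identity on $[\frac1{10},10]$, and constant near $0$ and $\infty$. Put $\lambda=\gamma(|\eta|_{g_t})$ and $c=-\partial_t\lambda\ge0$. For real $b\in S(1)$ and $0<\kappa\le K$ define
$$Y(t)=h^{-1}\operatorname{Op}(\lambda-1+hb)-\kappa t,\qquad P=\partial_t+Y,\qquad H=P^*P. \tag{2.3}$$
By the sharp Gårding inequality,
$$H=D_t^2+Y^2+\Gamma,\qquad \Gamma=-\partial_tY=h^{-1}\operatorname{Op}(c)-\operatorname{Op}(\partial_tb)+\kappa\ge\kappa-C_0, \tag{2.4}$$
with $C_0$ independent of $K$. All estimates below are uniform for $g_t$ and $b$ in bounded sets, provided $h$ is small in terms of $K$.

**Lemma 2.2.** *Assume (1.3). Each point has a coordinate neighborhood $U$ and data $g_t,b$ with the following property. Let $K\geq 1$, $\kappa=K$, $u\in C_0^\infty(U)$, $w=e^{\tau\phi}u$ and $f=e^{\tau\phi}\mathcal Lu$. Then there is $w_1\in C_0^\infty$ such that*
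$$w=E_0w_1+E_2f+O(h^\infty)w,\qquad Pw_1=hE_1f+O(h^\infty)w.$$
*Here $\|E_2\|_{p\to q}\lesssim1$, and $E_0,E_1$ are compactly microlocalized pseudodifferential operators on $\mathbb R^d$ with kernels supported in $|t|,|t'|\le1$.*

*Proof.* The left side of (1.3) is a multiple of the Poisson bracket of the real and imaginary parts of the conjugated symbol on its zero set. So (1.3) is conformally invariant, and after dividing $\mathcal L$ by $|\nabla\phi|^2$ we may assume $|\nabla\phi|=1$. Choose coordinates with $\phi=t+\mathrm{const}$ and $g=dt^2+g_t$. Then (1.3) says that $\partial_tg_t\ge0$. After a linear change of $y$ and a dilation, $g_t$ is $C^2$-close to the Euclidean metric. We extend it to all $(y,t)$ by composing its coefficients with a retraction $(\varpi(y),\varpi_0(t))$, where $\varpi_0'\ge0$.

The operator $L=h^2e^{t/h}\mathcal Le^{-t/h}$ has principal symbol
$$(i\xi_t-1-|\eta|_{g_t})(i\xi_t-1+|\eta|_{g_t}),$$
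which vanishes on $\Sigma=\{\xi_t=0,\ |\eta|_{g_t}=1\}$. The first factor is elliptic. By the standard factorization, near $\Sigma$ the operator $L$ is an elliptic operator times $h\partial_t+\operatorname{Op}(\lambda-1+hb)$, modulo $O(h^\infty)$, with $b$ complex and compactly supported.

Let $\mathcal U(t)\in\operatorname{Op}S(1)$ be the unitary solution of $\mathcal U'=-i\operatorname{Op}(\operatorname{Im}b)\mathcal U$, $\mathcal U(0)=I$. Conjugation by $\mathcal U$ replaces $b$ by a real symbol. Conjugation by $e^{Kt^2/2}$ produces the term $-Kt$.

Take $w_1=e^{Kt^2/2}\mathcal U^{-1}Qw$, suitably cut off in space, where $Q$ is a microlocal cutoff equal to $I$ near the part of $\Sigma$ over $\overline U$. Over $U$, the operator $L$ is elliptic on the microsupports of $I-Q$ and of the commutators with $Q$. This gives both identities. The kernel of $E_2$ is $O(|x-x'|^{2-d})$, so the Hardy–Littlewood–Sobolev inequality bounds it. ∎

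The next lemma shows that states of low energy for $H$ lie very close to $\Sigma$.

**Lemma 2.3.** *Let $\Pi=1_{[0,h^{-2\epsilon}]}(H)$. If $Z$ is a product of $k$ factors $D_t$ or $Y$, then $\|Z\Pi\|\lesssim h^{-\epsilon k-1}$.*

*Proof.* Put $X_1=h^\epsilon D_t$, $X_2=h^\epsilon Y$ and $\tilde P=h^\epsilon P$. An iterated commutator of $X_1,X_2$ of length $j\ge2$ has norm $O(h^{\epsilon j-1})$. Call those of length $1\le j\le j_0=\lceil1/\epsilon\rceil$ *letters*. The longer ones are bounded.

Let $a_k$ be the maximum of $\|Z\Pi\|$ over products $Z$ of at most $k$ letters. It is finite, since $H$ is a lower order perturbation of $D_t^2+\kappa^2t^2$. Commuting such a $Z$ with letters gives sums of products of at most $k$ letters, with bounded operators on the left.

Let $v=Z\Pi f$ with $\|f\|_2=1$. We have
$$[\tilde P^*\tilde P,Z]=\tilde P^*[\tilde P,Z]+\tilde P[\tilde P^*,Z]+[[\tilde P^*,Z],\tilde P].$$
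Hence $\|\tilde Pv\|^2\lesssim a_k^2+a_k(\|X_1v\|+\|X_2v\|)$. By (2.4) it follows that $\|X_iv\|\lesssim a_k$.

Let $a_{j,k}$ be the maximum of $\|AZ\Pi\|$ over such $Z$ and letters $A$ of length $j$. We have just shown that $a_{1,k}\lesssim a_k$, and so $a_{k+1}\lesssim h^{-1}a_k$. For $A=[X_i,A']$ we have
$$\|Av\|^2\le\|X_iAv\|\|A'v\|+\|A'Av\|\|X_iv\|,$$
and therefore
$$a_{j,k}^2\lesssim a_{k+1}a_{j-1,k}+a_ka_{j-1,k+1}.$$
Suppose $a_{k+1}\lesssim h^{-\beta}a_k$ for all $k$. Induction on $j$ gives $a_{j,k}\lesssim h^{-\beta(1-2^{1-j})}a_k$. Thus $\beta$ can be replaced by $(1-2^{1-j_0})\beta$. By iteration $\beta$ can be made arbitrarily small, so $a_k\lesssim h^{-1}$ for each $k$. ∎

## 3. A random representation of the heat semigroup

For $\zeta\in T^*\mathbb R^n$ let $J_\zeta=h^{-1/2}((y,hD_y)-\zeta)$. We call $\psi$ a *packet at $\zeta$* if
$$\|J_\zeta^\alpha\psi\|_2\le C_\alpha h^{-C\epsilon(1+|\alpha|)}$$
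for every product $J_\zeta^\alpha$ of $|\alpha|$ components of $J_\zeta$. Then $|\psi|\lessapprox h^{-n/4}$, and $\psi$ is microlocalized in the $\delta$-ball about $\zeta$, up to $O(h^\infty)$. Fix a tight Gabor frame $\{e_z\}$ with a Schwartz window, indexed by a lattice of spacing $\sim h^{1/2}$. Each $e_z$ is a packet at $z$.

**Proposition 3.1.** *There is $\epsilon_1>0$, independent of $K$, such that the following holds for $1\le s\le4+\epsilon_1\log(1/h)$. There are a Brownian motion $W$ and random operators $V^t$ on $L^2(\mathbb R^n)$, with $\|V^t\|\lessapprox1$, such that $e^{-sH/2}-\mathbb E\mathcal V$ is negligible, where*
$$(\mathcal Vf)(t+W(s))=V^tf(t).$$

*Moreover, let $|\kappa t|\le h^{-1/2}$ and $\mathcal K=B\times\{\frac14\le|\eta|\le4\}$, where $B$ is a ball of radius $O(1)$. Outside an event of probability $O(h^N)$ there is a homogeneous canonical transformation $\Psi$ such that:*

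1. *$|\partial^\alpha\Psi|\lessapprox1$ on $\mathcal K$ for $1\le|\alpha|\le\lceil2+1/\epsilon\rceil$;*
2. *for every frame point $z\in\mathcal K$, the function $V^te_z$ is negligible or differs negligibly from a packet at $\Psi(z)$.*

*Proof.* Let $W,W'$ be independent Brownian motions and $t_s=t+W(s)$. Solve
$$dV=-iY(t_s)V\,dW'-\tfrac12(Y^2+\Gamma)(t_s)V\,ds,\qquad V(0)=I.$$
By Itô's formula, the mean of the corresponding $\mathcal V$ is $e^{-sH/2}$. Also
$$d\|Vf\|^2=-\langle\Gamma Vf,Vf\rangle ds\le C_0\|Vf\|^2ds,$$
so $\|V\|\lessapprox1$ if $\epsilon_1$ is small.

We make one modification. Divide $[0,s]$ into intervals of equal length $\rho\sim h^\epsilon$. At the end of each interval, multiply $V$ on the left by $\chi(hY(t_s))$, where $\chi\in C_0^\infty(-\frac14,\frac14)$, $0\le\chi\le1$, and $\chi=1$ near $0$. The mean becomes a power of $\chi(hY)e^{-\rho H/2}$. By Lemma 2.3 it changes negligibly.

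*Moment bounds.* Let $z_s$ solve the Stratonovich equation $dz_s=H_\lambda(t_s,z_s)\circ dW'$ with $z_0=z$, where $H_\lambda$ is the Hamilton field in $(y,\eta)$. Put $\psi_s=V(s)e_z$, $J=J_{z_s}$, and
$$\mathcal N=\sum_{|\alpha|\le j}\|J^\alpha\psi_s\|^2.$$
We claim that $\mathbb E\mathcal N\lesssim e^{C_js}$.

On families of operators $A(\zeta)$ define the derivation
$$\mathfrak DA=H_\lambda(t,\zeta)\cdot\nabla_\zeta A+i[Y(t),A].$$
It preserves $\operatorname{Op}S(1)$, and
$$\mathfrak DJ_\zeta=h^{-1/2}\big(\operatorname{Op}(H_\lambda)-H_\lambda(t,\zeta)\big)+h^{1/2}\operatorname{Op}S(1).$$
By Taylor's formula, $\mathfrak D$ therefore preserves the sums $\sum_{|\alpha|\le j}A_\alpha J^\alpha$ with $A_\alpha\in\operatorname{Op}S(1)$. The drift of $\|J^\alpha\psi_s\|^2$ is
$$\tfrac12\langle\mathfrak D^2((J^\alpha)^*J^\alpha)\psi_s,\psi_s\rangle-\langle\Gamma J^\alpha\psi_s,J^\alpha\psi_s\rangle-\operatorname{Re}\langle[J^\alpha,\Gamma]\psi_s,J^\alpha\psi_s\rangle.$$
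The first term is $O(\mathcal N)$. The commutator $[J^\alpha,\Gamma]$ is a sum of terms $h^{-1/2}\operatorname{Op}(\partial c)J^\beta$ and $A_\beta J^\beta$ with $|\beta|<|\alpha|$. Since $c\ge0$, we have $|\partial c|^2\lesssim c$, and the sharp Gårding inequality gives
$$\|h^{-1/2}\operatorname{Op}(\partial c)v\|^2\lesssim\langle\Gamma v,v\rangle+C\|v\|^2.$$
Apply this with $v=J^\alpha\psi_s$. The second and third terms together are then at most $C\mathcal N$, with $C$ independent of $K$.

Each inserted factor $\chi(hY)$ has norm at most $1$, and its commutators with $J$ are $O(h^{1/2})$. So it multiplies $\mathcal N$ by at most $1+Ch^{1/2}$. The claim follows from Gronwall's inequality.

*Localization.* Choose $j$ large in terms of $N/\epsilon$, and then $\epsilon_1$ so that $e^{C_js}\lesssim h^{-1}$. By Chebyshev's inequality, with probability $1-O(h^N)$ we have $\mathcal N\le h^{-N-n-3}$ for all frame points in $\mathcal K$ and all insertion times. Cutting $\psi_s$ off to the spectral subspace $|J|^2\le h^{-2\epsilon}$ then changes it negligibly and produces a packet at $z_s$.

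With the same probability, $|W|\le h^{-\epsilon}$ on $[0,s]$, and each path $(t_s,z_s)$ moves by less than $\frac1{100}$ during each interval of length $\rho$. If $|\lambda(t_s,z_s)-1|\ge\frac13$ at some insertion time, the factor $\chi(hY)$ makes $\psi_s$ negligible from then on. Otherwise the path stays where $\lambda=|\eta|_{g_t}$. In that case $z_s=\Psi(z)$, where $\Psi$ is the stochastic flow of the Hamiltonian $|\eta|_{g_t}$.

This flow is homogeneous and canonical. The $j$-th moments of its derivatives are $O(e^{Cs})$, with $C$ depending on $j$ and on the order [Ku, Chapter 4]. Sobolev embedding and Chebyshev's inequality give (1), after decreasing $\epsilon_1$. ∎

The same derivation shows that, for fixed $t$ and $|\ell|\lesssim1$, the operator $e^{-i\ell Y(t)}$ takes packets at $\zeta$ to packets at $\Phi_\ell\zeta$. Here $\Phi_\ell$ is the flow of $H_\lambda$, which near $\lambda=1$ is the geodesic flow of $g_t$.

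## 4. Estimates in the presence of caustics

Let $Y_i=h^{-1}\operatorname{Op}(\lambda_i-1+hb_i)$, $i=0,1$, be the operators $Y(t)+\kappa t$ at two fixed times. Denote their flows by $\Phi^i$. Set
$$A_i=\int a_i(\ell)e^{-i\ell Y_i}d\ell,\qquad a_i\in C_0^\infty(-1,1),\quad|a_i^{(j)}|\lesssim h^{-C\epsilon(1+j)}.$$

**Proposition 4.1.** *Let $\Psi$ be as in Proposition 3.1. Let $z$ range over a set of frame points in $\mathcal K$ with $|\lambda_0(z)-1|\le\delta$ and $|\lambda_1(\Psi z)-1|\le\delta$, and let $\psi_z$ be packets at $\Psi(z)$. Suppose*
$$0\le\theta\le\theta_*,\qquad\frac1r=\frac{1-\theta}2,\qquad0<\frac1q\le\frac{1-\theta}{q_c}. \tag{4.1}$$
*Then, for $f$ supported in a unit cube well inside $B$, the function $\mathcal Sf=\sum_z\langle A_0f,e_z\rangle A_1\psi_z$ satisfies*
$$\|\mathcal Sf\|_r\lessapprox h^{n/q-m/2}\|f\|_{q'}.$$

The proof uses three lemmas. In this section we omit errors that are $O(h^\infty)$ in all Schwartz norms.

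### Tubes

Let $h^{1/2}\le\sigma\le1$. A *$\sigma$-tube* is a function
$$v=h^{n/4-1/2}\int a(\ell)e^{-i\ell Y_1}\psi\,d\ell,$$
where $\psi$ is a packet at a point $\zeta$ with $|\lambda_1(\zeta)-1|\le\delta$. The function $a$ is supported in an interval $I\subset(-1,1)$ of length $\lesssim\sigma$, and $|a^{(j)}|\lesssim h^{-C\epsilon(1+j)}\sigma^{-j}$. Then $|v|\lessapprox1$, and $v$ is microlocalized in the $\delta$-neighborhood of $\{\Phi^1_\ell\zeta:\ell\in I\}$.

After splitting the tubes into $O(1)$ families and permuting coordinates, their geodesics are graphs over the $y_1$-axis with bounded slope. Assign to each tube a hyperplane $y_1=j\sigma$, $j\in\mathbb Z$, at distance $O(\sigma)$ from it. Record the position and the slope of its geodesic on this hyperplane.

- A *cell* $Q$ is specified by $j$, an $h^{1/2}$-cube of positions, and an $h^{1/2}$-cube of slopes.
- A *box* $\mathfrak b$ is a union of cells, specified by $j$, an $h^{1/2}$-cube of positions, and an $(h^{1/2}/\sigma)$-cube of slopes.

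The geodesics in a box stay within $O(h^{1/2})$ of each other over a length $O(\sigma)$. We say that $\mathfrak b$ is *near* $y$ if these segments pass within $\delta$ of $y$.

**Lemma 4.2.** *Let $u=\sum_Tc_Tv_T$ be a sum of $\sigma$-tubes in a ball of radius $\lessapprox1$. Put $w_Q=\sum_{T\in Q}|c_T|$ and $w_{\mathfrak b}=\max_{Q\subset\mathfrak b}w_Q$. Then, with $r,\theta$ as in (4.1),*
$$\|u\|_r\lessapprox\Big(\sigma h^{m/2}\sum_Qw_Q^2\Big)^{\frac{1-\theta}2}\Big(\sigma^{\nu-m}\sup_y\sum_{\mathfrak b\text{ near }y}w_{\mathfrak b}\Big)^\theta.$$

*Proof.* Let $u_{\mathfrak b}$ be the part of $u$ in one box. Use Fermi coordinates $(y_1,y')$ about a geodesic of the box, so that the metric is Euclidean up to $O(|y'|^2)$. Along the geodesic of $T\in\mathfrak b$ we have $|y'|\le\delta$. Its covector therefore stays within $\delta$ of a fixed $\xi_T$, and $|\xi_T'|\le\delta/\sigma$. We claim that the semiclassical Fourier transform of $v_T$ is supported in
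$$|\xi-\xi_T|\le\delta,\qquad\big||\xi|-1\big|\lessapprox h/\sigma. \tag{4.2}$$

The first condition follows from the microlocalization of $v_T$. For the second, let $\mathcal Q=1+h^2\Delta_1$, where $\Delta_1$ is the Laplacian of the metric. Microlocally $\mathcal Q\in\operatorname{Op}S(1)\,hY_1+h\operatorname{Op}S(1)$. So integration by parts in $\ell$ gives
$$\|\mathcal Q^jv_T\|_2\lesssim h^{-C}(h^{1-C\epsilon}/\sigma)^j\qquad\text{for all }j.$$
For $|\xi-\xi_T|\le\delta$, write the transpose of $\mathcal Q$ as
$$e^{iy\cdot\xi/h}\,{}^t\mathcal Q\,e^{-iy\cdot\xi/h}=1-|\xi|^2+\mathcal R.$$
Consider amplitudes adapted to the $\delta$-neighborhood of the box, so that $\partial_1$ costs $\sigma^{-1}$ and $\partial'$ costs $\delta^{-1}$. The terms of $\mathcal R$ are $O(|y'|^2)$, $h\partial_1$, $h\xi'\cdot\partial'$, $O(h|y'|^2)\partial$, $O(h)$, $O(h^2)\partial$ and $O(h^2)\partial^2$. Each gains a factor $\lessapprox h/\sigma$ on these amplitudes.

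If $|1-|\xi|^2|\ge h^{1-C'\epsilon}/\sigma$ with $C'$ large, we can therefore invert $1-|\xi|^2+\mathcal R$ by a Neumann series, modulo $O(h^\infty)$. Do this $j$ times, starting from a cutoff equal to $1$ on the tube, and move ${}^t\mathcal Q^j$ onto $v_T$. This proves (4.2).

Within a box, the sets (4.2) of different cells have overlap $\lessapprox1$. Also $\|v_T\|_1\lessapprox\sigma h^{m/2}$. Hence
$$\|\widehat{u_{\mathfrak b}}\|_\infty\lessapprox\sigma h^{m/2}w_{\mathfrak b},\qquad\|u_{\mathfrak b}\|_2^2\lessapprox\sigma h^{m/2}\sum_{Q\subset\mathfrak b}w_Q^2.$$
Rescale by $h$ and apply (2.2) with $\mu=h/\sigma$ and $\varrho=h^{1/2}/\sigma$, up to factors $h^{-C\epsilon}$. Since $\mu\varrho^{-2}=\sigma$, we obtain
$$\|u_{\mathfrak b}\|_r^r\lessapprox(\sigma^{\nu-m}w_{\mathfrak b})^{r-2}\,\sigma h^{m/2}\sum_{Q\subset\mathfrak b}w_Q^2. \tag{4.3}$$

To sum the boxes, return to the original coordinates and let $\chi$ be a bump on an $h^{1/2}$-ball centered at $y$. Only boxes near $y$ contribute to $\chi u$. The frequencies of the functions $\chi u_{\mathfrak b}$ lie in balls of radius $\lessapprox h^{1/2}/\sigma$. These balls have overlap $\lessapprox1$, because the direction at $y$ determines the box up to $\lessapprox1$ choices. Interpolation between $L^2$ and $L^\infty$, as in [TVV, Lemma 6.1], followed by Hölder's inequality, gives
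$$\|\chi u\|_r^r\lessapprox\Big(\sum_{\mathfrak b\text{ near }y}\|\chi u_{\mathfrak b}\|_r^{r'}\Big)^{r/r'}\le\Big(\sum_{\mathfrak b\text{ near }y}w_{\mathfrak b}\Big)^{r-2}\sum_{\mathfrak b}w_{\mathfrak b}^{2-r}\|\chi u_{\mathfrak b}\|_r^r.$$
Sum over the balls and use (4.3), noting that $(r-2)/r=\theta$. ∎

### Conjugate points

**Lemma 4.3.** *Let $\mathcal J$ be a space of normal Jacobi fields along a geodesic on which the Wronskian vanishes. The set of $|\ell|\le1$ for which some nonzero $J\in\mathcal J$ has $|J(\ell)|\le\beta|J'(\ell)|$ is covered by $O(1)$ intervals of length $\beta$.*

*Proof.* Let $c_1$ be a small constant. Suppose the set contains $m+1$ points $\ell_i$ that are $(\beta/c_1)$-separated and lie in an interval of length $c_1$. Normalize the corresponding fields so that $e_i=J_i'(\ell_i)$ are unit vectors. In a parallel frame,
$$J_i(\ell_j)=(\ell_j-\ell_i)e_i+O(\beta+|\ell_j-\ell_i|^2).$$
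The Wronskian at $\ell_j$ gives $\langle J_i(\ell_j),e_j\rangle=O(\beta)$. Hence $|\langle e_i,e_j\rangle|\lesssim c_1$ for $i\ne j$. This is impossible for $m+1$ unit vectors in $\mathbb R^m$. ∎

**Lemma 4.4.** *Let $F:[0,1]^n\to\mathbb R^l$ satisfy $|\partial^\alpha F|\lesssim h^{-C\epsilon|\alpha|}$ for $1\le|\alpha|\le k=\lceil2+1/\epsilon\rceil$, and let $\beta\ge h^{2/3}$. The set where $|F-y|\le\delta$ and $|DF\,e|\ge\beta|e|$ for all $e$ is covered by $\lessapprox1$ balls of radius $O(\delta/\beta)$.*

*Proof.* We may take $C\geq1$. On each cube of side $h^{2C\epsilon}$, the map $F$ is within $O(h)$ in $C^1$ of a polynomial $\tilde F$ of degree less than $k$. The corresponding set for $\tilde F$, with $2\delta$ and $\beta/2$, is semialgebraic of bounded complexity. So it has $O(1)$ components, and any two points of a component are joined inside it by a semialgebraic arc of bounded complexity [YC, Chapter 4].

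Along such an arc each coordinate of $\tilde F$ has $O(1)$ intervals of monotonicity. The image of the arc therefore has length $O(\delta)$, and the arc itself has length $O(\delta/\beta)$. ∎

### Proof of Proposition 4.1

The map $\Psi$ induces a contact transformation of the cosphere bundle. Since $\Psi$ is canonical and homogeneous, this transformation and its inverse have first derivatives $\lessapprox1$. Let $\pi$ be the projection to $\mathbb R^n$.

*Step 1: decomposition.* Let $\Lambda_z(\ell_0,\ell_1)$ be the smallest singular value of the derivative of $\pi\Phi^1_{\ell_1}\Psi\Phi^0_{\ell_0}$ along the fiber of the cosphere bundle at $\Phi^0_{-\ell_0}z$. It is Lipschitz in $(z,\ell_0,\ell_1)$ with constant $\lessapprox1$.

Up to factors $h^{\pm C\epsilon}$, $\Lambda_z$ is the smallest angle between the image of the tangent space of one fiber and the tangent space of the other. It is thus comparable to the same quantity for the inverse map. A contact transformation takes the tangent space of a fiber to a Lagrangian subspace of the contact hyperplane, so Lemma 4.3 applies in each variable. With either variable fixed, the set $\{\Lambda_z\le\beta\}$ is covered by $\lessapprox1$ intervals of length $\beta$.

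For dyadic $\sigma\in[h^{1/2},1]$, fix a smooth partition of unity $\{\chi_I\}$ on intervals of length $2\sigma$. Let $R=h^{-C_1\epsilon}$ with $C_1$ large. Let $\Theta_\sigma$ be the sum of $\chi_I(\ell_0)\chi_{I'}(\ell_1)$ over the pairs for which $\Lambda_z\le R\sigma$ at the center of $I\times I'$. Then $\Theta_1=1$.

Write $1$ as the smallest $\Theta_\sigma$ plus the differences $\Theta_{2\sigma}-\Theta_\sigma$. In each difference, multiply each of the two sums by the partition of unity of the other scale. This decomposes $\mathcal S$ into $O(\log\frac1h)$ operators
$$\mathcal S_\sigma f=\sum_{z,I,I'}\varepsilon_{z,I,I'}\langle A_{0,I}f,e_z\rangle A_{1,I'}\psi_z,\qquad|\varepsilon_{z,I,I'}|\le1.$$
Here $I,I'$ run over boundedly overlapping families of intervals of length $\lesssim\sigma$, independent of $z$. The operator $A_{i,I}$ is $A_i$ with $a_i$ multiplied by a bump adapted to $I$.

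If $\varepsilon_{z,I,I'}\ne0$, then $\Lambda_z\lesssim R\sigma$ on $I\times I'$. Except for the piece coming from the smallest $\Theta_\sigma$, we also have $\Lambda_z\gtrsim R\sigma$ there. Consequently, for fixed $z$, each $I$ is paired with $\lessapprox1$ intervals $I'$, and conversely.

We apply Lemma 4.2 to the tubes indexed by $T=(z,I')$, with
$$c_T=h^{1/2-n/4}\sum_I\varepsilon_{z,I,I'}\langle A_{0,I}f,e_z\rangle.$$

*Step 2: the first factor.* If $(z,I')$ lies in a given cell, then $\Psi(z)$ lies in the $\delta$-neighborhood of an orbit segment of length $O(\sigma)$ determined by the cell and $I'$. This neighborhood has volume $\lessapprox\sigma h^{n-1/2}$. Since $\Psi$ preserves volume and has Lipschitz constant $\lessapprox1$, there are $\lessapprox\sigma h^{-1/2}$ such $z$. So a cell contains $\lessapprox h^{-1/2}$ tubes.

By the Cauchy–Schwarz inequality and the frame property,
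$$\sigma h^{m/2}\sum_Qw_Q^2\lessapprox\sigma\sum_I\|A_{0,I}\tilde f\|_2^2,$$
where $\tilde f$ is $f$ smoothly truncated to frequencies $|\eta|\lesssim1$.

Put $q_2=(1-\theta)q\ge q_c$. Sogge's cluster estimate, in the semiclassical form of [KTZ], states that
$$\|1_{[\mu,\mu+1]}(Y_0)\tilde f\|_2\lesssim h^{n/q_2-m/2}\|f\|_{q_2'},\qquad|\mu|\le h^{-3/4}.$$
The operator $A_{0,I}$ is a function of $Y_0$ of size $\lessapprox\sigma$, rapidly decreasing beyond $|Y_0|\lessapprox1/\sigma$. There are $O(1/\sigma)$ intervals $I$. Therefore
$$\sigma h^{m/2}\sum_Qw_Q^2\lessapprox\sigma\big(h^{n/q_2-m/2}\|f\|_{q_2'}\big)^2. \tag{4.4}$$

*Step 3: the second factor.* We claim that
$$\sup_y\sum_{\mathfrak b\text{ near }y}w_{\mathfrak b}\lessapprox h^{-m/2}\|f\|_1. \tag{4.5}$$
Since $e^{i\ell_0Y_0}e_z$ is a packet at $\Phi^0_{-\ell_0}z$,
$$|\langle A_{0,I}f,e_z\rangle|\lessapprox h^{-n/4}\int_I\int_{|y_0-\pi\Phi^0_{-\ell_0}z|\le\delta}|f(y_0)|\,dy_0\,d\ell_0.$$
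The left side of (4.5) is subadditive in the coefficients, so we may fix $y_0$ and $\ell_0$. Consider the tubes $(z,I')$ such that $z$ is within $\delta$ of $\Phi^0_{\ell_0}(y_0,\omega)$ for some unit covector $\omega$, and $\varepsilon_{z,I,I'}\ne0$ for some $I\ni\ell_0$. It suffices to prove:

- (a) each cell contains $\lessapprox1$ of these tubes;
- (b) only $\lessapprox1$ boxes near a given $y$ contain one of them.

Let $G(\omega,\ell_1)=\Phi^1_{\ell_1}\Psi\Phi^0_{\ell_0}(y_0,\omega)$, viewed as a map into the cosphere bundle. Its $\omega$-derivatives lie in the contact hyperplane, while $\partial_{\ell_1}G$ is the geodesic vector field. Hence $|DG\,e|\gtrapprox|e|$. By Lemma 4.4, a cell determines $(\omega,\ell_1)$ up to $\lessapprox1$ balls of radius $\delta$. This determines $(z,I')$ up to $\lessapprox1$ choices, proving (a).

For the smallest $\sigma$, there are only $\lessapprox1$ boxes near $y$, and (b) is trivial. Otherwise, a tube in a box near $y$ yields $(\omega,\ell_1)$ with $|\pi G-y|\le\delta$ and $\operatorname{dist}(\ell_1,I')\lessapprox\sigma$. If $C_1$ is large, the Lipschitz bound shows that $\Lambda\ge\sigma$ at these parameters.

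The $\omega$-derivatives of $\pi G$ are orthogonal to the unit vector $\partial_{\ell_1}\pi G$. So $|D(\pi G)e|\gtrapprox\sigma|e|$ there. By Lemma 4.4, $(\omega,\ell_1)$ lies in $\lessapprox1$ balls of radius $\lessapprox h^{1/2}/\sigma$. Thus the geodesics pass within $\delta$ of $y$, with directions in $\lessapprox1$ caps of that radius. This proves (b), and hence (4.5).

*Step 4: conclusion.* By Lemma 4.2, (4.4) and (4.5),
$$\|\mathcal S_\sigma f\|_r\lessapprox\sigma^{\frac{1-\theta}2-(m-\nu)\theta}\,h^{n/q-m/2}\,\|f\|_{q_2'}^{1-\theta}\|f\|_1^\theta.$$
The power of $\sigma$ is nonnegative because $\theta\le\theta_*$. If $|f|$ is comparable to a constant on its support, the product of the last two factors is comparable to $\|f\|_{q'}$. The kernel of $\mathcal S$ is bounded by a power of $h^{-1}$, so only $O(\log\frac1h)$ dyadic level sets of $f$ matter. Summing over these and over $\sigma$ completes the proof. ∎

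## 5. Estimates for the left inverse: Proof of Theorem 1.1

**Proposition 5.1.** *Let $s$ be as in Proposition 3.1, let $S=e^{-sH/2}P^*$, and assume (4.1). On the slab $|\kappa t|\le K$, each of $S$ and $S^*$ is the sum of a negligible operator and an operator whose $L^{q'}\to L^r$ norm is $\lessapprox h^{n/q-m/2}$.*

*Proof.* We first localize. The operator $S$ is a matrix entry of $\mathcal De^{-s\mathcal D^2/2}$, where
$$\mathcal D=\begin{pmatrix}0&P^*\\P&0\end{pmatrix}.$$
The iterated commutators of $\mathcal D$ with the coordinate functions are bounded. By Fourier inversion, those of order $j$ of $S$ are $O(s^j)$. Hence the $L^2$ norm of $S$ between unit cubes at distance $\rho$ is $O((s/\rho)^j)$ for every $j$. Since $q'\le r$, it suffices to treat $f$ supported in one unit cube.

Let $M=h^{-2\epsilon}$, and let $\chi\in C_0^\infty$ equal $1$ near $0$. Up to a negligible error, $S=\Pi e^{-sH/2}\Pi(-\partial_t+Y)$. By Lemma 2.3 we may multiply $\Pi$ on the left, and $\Pi\partial_t$ and $\Pi Y$ on the right, by any number of factors $\chi(D_t/M)$ and $\chi(Y/M)$. After this the projections $\Pi$ can be dropped. So $S$ and $S^*$ differ negligibly from sums of two operators of the form
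$$M\,\chi(D_t/M)\,\chi_1(Y/M)\,k_1(D_t/M)\,e^{-sH/2}\,k_0(D_t/M)\,\chi_0(Y/M)\,\chi(D_t/M),$$
with $\chi_i,k_i\in C_0^\infty(\mathbb R)$.

The function $f_1=\chi(D_t/M)f$ satisfies $\sup_t\|f_1(t)\|_{q'}\lessapprox\|f\|_{q'}$. It is negligible outside a bounded interval of $t$. Write $k_i(D_t/M)$ as an integral of translations in $t$ against an integrable function, and apply Proposition 3.1. The five middle factors become an average of operators that send $f_1(t)$ to
$$\chi_1(Y(t')/M)\,V^{t''}\,\chi_0(Y(t)/M)f_1(t),$$
placed at time $t'$. Here $t'-t$ and $t''-t$ do not depend on $t$.

Up to negligible errors we may assume $|\kappa t'|\lessapprox1$, and we may discard the exceptional event for each $t$. Then the two spectral multipliers have the form $A_1$ and $A_0$. Expand $A_0f_1(t)$ in the frame. Only points $z$ with $|\lambda_0(z)-1|\le\delta$ and $|\lambda_1(\Psi z)-1|\le\delta$ contribute, so Proposition 4.1 applies for each $t$.

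Finally, the factor $\chi(D_t/M)$ on the left maps $L^1_tL^r_y$ to $L^r$ with norm $\lessapprox1$. ∎

*Proof of Theorem 1.1: sufficiency.* Choose $K$ so large that $K\ge2C_0$ and $K\epsilon_1\ge10N$, and apply Lemma 2.2. By (2.4), $H\ge K/2$. Thus
$$T=H^{-1}P^*=\frac12\int_0^\infty e^{-sH/2}P^*ds$$
is a left inverse of $P$. It is enough to prove that $E_0TE_1$ has norm $O(h^{-1})$ between the relevant Lebesgue spaces.

Take $r,q$ as in (4.1) with $\frac1{r'}-\frac1q=\frac2d$. We estimate the norms $L^{r'}\to L^q$ and $L^{q'}\to L^r$ together.

The part $s\ge\epsilon_1\log(1/h)$ of the integral is negligible. The part $s\lesssim h^2$ has $L^2$ norm $O(h)$, so by Bernstein's inequality it contributes $O(h\cdot h^{-2})$.

For the part $4^{-j}\le s\le4^{1-j}$, with $j\geq1$ and $2^jh$ small, dilate $x$ by $2^j$. Then $P$ becomes $2^j$ times an operator of the form (2.3), with parameters $h_j=2^jh$ and $\kappa=4^{-j}K$. The dilated $g_t$ and $b$ stay in bounded sets. By Proposition 5.1, this part contributes at most a constant times
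$$2^{-j}\,2^{2j}\,h_j^{n/q-m/2-C\epsilon}=h^{-1}h_j^{1+n/q-m/2-C\epsilon}. \tag{5.1}$$
The negligible errors are harmless, by Bernstein's inequality for the dilated $E_0$ and $E_1$. The same bound with $j=0$ covers $1\le s\le\epsilon_1\log(1/h)$.

The terms (5.1) sum to $O(h^{-1})$ for small $\epsilon$ when $1+\frac nq-\frac m2>0$. This condition is the strict left inequality in (1.2) for $p=r'$.

Since $\frac1{r'}=\frac{1+\theta}2$, the left end of the range corresponds to
$$\theta_0=\frac{d-4}{d(d-1)}\quad(d\ge4),\qquad\theta_0=\frac13\quad(d=3).$$
In both cases $\theta_0<1/n$. On the line $\frac1{r'}-\frac1q=\frac2d$, the inequality $\frac1q\le\frac{1-\theta}{q_c}$ is equivalent to $\theta\le1/n$. So we only need $\theta_0<\theta_*$. By (2.1) this holds with $q_1=q_c$ when $d\le12$. It holds for every $d$ when $q_1$ is close to $\frac{2n}{n-1}$.

We have proved the estimate at pairs arbitrarily close to both ends of the range. Interpolation gives all pairs in between. For $d\ge5$ and $\theta=\theta_0$, the sum of (5.1) is $\lessapprox h^{-1}$, which gives the endpoints with a loss of $\tau^\epsilon$.

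*Necessity.* If (1.3) fails at a point, the Poisson bracket there has the sign for which Hörmander's construction applies; see [DSZ, Theorem 1.2]. In any neighborhood of that point it gives $w_h\in C_0^\infty$ with $\|w_h\|_2=1$ and $e^{\phi/h}\mathcal Le^{-\phi/h}w_h=O(h^\infty)$. This contradicts (1.1). ∎

## 6. The endpoints: Proofs of Theorem 1.2 and Proposition 1.3

Let $d\ge5$, $q_0=\frac{2(d-1)}{d-4}$ and $\frac1{p_0}=\frac1{q_0}+\frac2d$. The endpoints of (1.2) are $(p_0,q_0)$ and $(q_0',p_0')$.

Fix $\alpha$ with $1-\frac1{q_0}<\alpha<1$, and then $c_0\le\frac1{10}$ with $c_0^{\alpha-1}\ge8e$. For large $\tau$ put
$$L=\lceil10d\log\tau\rceil,\qquad\rho=e^{-\sqrt{\log\tau}},\qquad a_j=\frac{c_0j}L,\qquad w=\prod_{j=1}^L\big(|y|^2+(t-a_j)^2+\rho^2\big)^{\alpha/2}.$$

**Lemma 6.1.** *At each endpoint there is a nonzero $u\in C_0^\infty(\{|x|<3\})$ such that*
$$\|we^{\tau t}u\|_q\gtrsim L^{-C}\rho^{-(\alpha-1+1/q_0)}\|we^{\tau t}\Delta u\|_p.$$

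The factor on the right tends to infinity with $\tau$.

*Proof.* Let $\psi\in C_0^\infty(\frac12,2)$ equal $1$ near $1$. For a function $F$ on $\mathbb R^2$ set
$$\mathcal EF(y,t)=\int F(t,\ell)e^{i\tau\ell}k_\ell(y)\,d\ell,\qquad k_\ell(y)=\int e^{i(y\cdot\eta-\ell|\eta|)}\psi(|\eta|/\tau)|\eta|^{-m}d\eta.$$
Then $\mathcal E1=2\pi\int_{\mathbb S^m}e^{i\tau y\cdot\omega}d\omega$, and for every $j$,
$$|k_\ell(y)|\lesssim\tau(1+\tau|y|)^{-m/2}\big(1+\tau\big||y|-|\ell|\big|\big)^{-j}. \tag{6.1}$$
Since $\Delta_yk_\ell=\partial_\ell^2k_\ell$,
$$e^{\tau t}\Delta e^{-\tau t}\mathcal EF=\mathcal E\big((\partial_t+i\partial_\ell-2\tau)(\partial_t-i\partial_\ell)F\big). \tag{6.2}$$

Put $\zeta=t-i\ell$ and
$$F_0=\prod_j(\zeta-a_j)^{-1}=\sum_j\frac{c_j}{\zeta-a_j}.$$
Let $c_*=\max_j|c_j|$, attained at the pole $a_*$. From $|c_j|=\prod_{i\ne j}|a_j-a_i|^{-1}$ we get $c_*\le\tau^C$ and $c_*^{1-\alpha}\gtrsim8^L\tau^{10d}$.

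Let $\chi$ be a cutoff equal to $1$ on $|\zeta|\le\frac35$ and supported in $|\zeta|\le1$. Let $\beta\ge0$ be a bump of integral $1$ adapted to $|t|\le\rho$, $|\ell|\le\rho'$. We take $\rho'=\rho$ at $(p_0,q_0)$ and $\rho'=1/\tau$ at $(q_0',p_0')$. Define $F=(\chi F_0)*\beta$, and let $u$ be $e^{-\tau t}\mathcal EF$ smoothly cut off between $|y|=\frac32$ and $|y|=2$. By (6.1), this last cutoff causes an error $O(\tau^{-\infty})$.

Set $X=\tau^{-n/q_0}=\tau^{1-m/2}$ at the first endpoint and $X=\tau^{-m/2}$ at the second.

*Upper bound.* We have
$$(\partial_t-i\partial_\ell)F=2\pi\sum_jc_j\beta(t-a_j,\ell)+G,\qquad\tau|G|+|\nabla G|\lesssim\tau2^L.$$
Also $w\le4^L$ on $|x|\le3$, and $w\lesssim|c_j|^{-\alpha}\rho^\alpha$ where $|t-a_j|\le\rho$ and $|y|\le2\rho$. By (6.1) and (6.2),
$$\|we^{\tau t}\Delta u\|_p\lesssim Lc_*^{1-\alpha}\rho^{\alpha-1+1/p}\,\frac\tau{\rho'}\,\big\|(1+\tau|y|)^{-m/2}\big\|_{L^p(|y|\le\rho')}+\tau8^L.$$
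The last norm is $O(\tau^{-m/2}\rho^{n/p_0-m/2})$ at the first endpoint and $O(\tau^{-n/q_0'})$ at the second. Using $n/q_0=m/2-1$, we find in both cases
$$\|we^{\tau t}\Delta u\|_p\lesssim Lc_*^{1-\alpha}\rho^{\alpha-1+1/q_0}X.$$

*Lower bound.* Consider the region $L^{-3}\le t-a_*\le2L^{-3}$, $|y|\le L^{-10}$. There $w\sim c_*^{-\alpha}L^{-3\alpha}$ and $|F(t,0)|\sim c_*L^3$. Moreover $|\partial_\ell F(t,\ell)|\lesssim c_*L^6$ for all $\ell$. So (6.1) gives
$$\mathcal EF=F(t,0)\,\mathcal E1+O\big(c_*L^{-4}(1+\tau|y|)^{-m/2}\big).$$
By the asymptotics of Bessel functions, $\mathcal E1$ and $(1+\tau|y|)^{-m/2}$ have comparable $L^q$ norms on $|y|\le L^{-10}$. Therefore $\|we^{\tau t}u\|_q\gtrsim L^{-C}c_*^{1-\alpha}X$. ∎

*Proof of Theorem 1.2.* Call a function *2-convex* if its Hessian has nonnegative trace on every 2-plane. Such functions satisfy (1.3). The class contains the affine functions and is closed under sums and under composition with convex nondecreasing functions. It also contains $\log(|x|^2+\rho^2)$, whose Hessian has trace at least $4\rho^2(|x|^2+\rho^2)^{-2}$ on every 2-plane.

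Let $\Theta$ be smooth, convex and nondecreasing, with $\Theta(s)=0$ for $s\le-1$ and $\Theta(s)=s$ for $s\ge1$. Put $A=(\log\tau)^2$ and
$$\Xi_\tau=\Theta\big(\log w+A(t+4)\big).$$
This function is 2-convex. For large $\tau$ it equals $\log w+A(t+4)$ on $|x|\le3$, and it vanishes on $\{t\le-5,\ |x|\le30\}$. Each of its derivatives is $\tau^{o(1)}$ on any fixed ball.

For $k\ge5$ let $x_k=20\cdot2^{-k}e_d$ and $B_k=B(x_k,3\cdot2^{-k})$. Define
$$\phi(x)=t+\sum_{k\ge5}\frac{\Xi_{\tau_k}(2^k(x-x_k))}{\tau_k'},\qquad\tau_k'=2^k\big(\tau_k-(\log\tau_k)^2\big).$$
Choose $\tau_k\to\infty$ so fast that the $k$-th term has $C^k$ norm at most $2^{-k}/\tau_{k-1}'$ on the unit ball, where $\tau_4'=d$. Then $\phi$ is smooth and 2-convex, and $d\phi\ne0$.

On $B_k$ the earlier terms vanish, and the later terms contribute $O(1)$ to $\tau_k'\phi$. Hence, in the variable $2^k(x-x_k)$, the function $e^{\tau_k'\phi}$ is comparable on $B_k$ to a constant multiple of the weight $we^{\tau_kt}$ of Lemma 6.1. The inequality (1.1) is invariant under dilations and the balls $B_k$ shrink to the origin. The theorem follows. ∎

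*Proof of Proposition 1.3.* For the first assertion, apply (1.1) to $u(x)=v(\tau(x-x_0))$ and let $\tau\to\infty$. The limit is the inequality for the metric $g(x_0)$ and the linear weight $d\phi(x_0)\cdot x$. So (1.2) follows from [JKL, Theorem 1.1].

For the second assertion only the endpoints remain, with $d\geq5$. If $\phi$ is limiting, then $\partial_tg_t=0$ in the proof of Lemma 2.2. By conformal covariance, and since a bounded potential is absorbed on small sets by Hölder's inequality, we may take $\mathcal L=\partial_t^2+\Delta_{g_0}$. Lemma 2.2 then holds with $K=0$ and with $Y$ independent of $t$.

Since $(\partial_t+i\partial_\ell)e^{-i\ell Y}w_1=e^{-i\ell Y}Pw_1$, Cauchy's formula gives
$$w_1(t)=\frac1{2\pi}\iint\frac{\chi(\ell)}{t'-i\ell}\,e^{-i\ell Y}(Pw_1)(t-t')\,d\ell\,dt'$$
up to a term containing $\chi'$. Here $\chi$ is a cutoff near $\ell=0$. If $U$ is small, the extra term is $O(h^\infty)$ near $U$, because the flow has left $U$.

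Let $(p,q)=(p_0,q_0)$. Let $a$ be supported in $|\ell|\sim\rho\ge h$ with $|a^{(j)}|\lesssim\rho^{-j}$. By the Hadamard parametrix, the frequency localized operator $\int a(\ell)e^{-i\ell Y}d\ell$ has kernel
$$h^{-m}(\rho/h)^{-m/2}e^{\pm i\operatorname{dist}(y,y')/h}$$
times an amplitude adapted to $\operatorname{dist}(y,y')\sim\rho$, up to a remainder that decays rapidly in $\rho/h$.

Stein's theorem bounds a unit-scale oscillatory integral operator with this phase and frequency $R$ by $O(R^{-n/q})$, provided $p\le2$ and $q\ge\frac{n+1}{n-1}p'$ [So2, §§2.2, 5.1]. After rescaling, our operator therefore has $L^p\to L^q$ norm
$$\lesssim h^{1-2n/d}(\rho/h)^{n/p'-m/2}=h^{-1}\rho^{2/d}.$$
Sum over dyadic $\rho$ with the factor $(|t'|+\rho)^{-1}$, using Bernstein's inequality for $|\ell|\le h$. The $\ell$-integral then has norm $O(h^{-1}|t'|^{2/d-1})$. The Hardy–Littlewood–Sobolev inequality in $t$ gives the required bound $O(h^{-1})$. The adjoint has the same form, which gives the other endpoint. ∎
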